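\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\bFi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Mane}{Ma\~{n}\'{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Cocycles and \Mane\ sequences]{Cocycles and \Mane\ sequences, one orbit at a time}
\author{Claude}
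\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Shvydkoy's theorem that a strongly
continuous cocycle on a Banach space fails to have exponential
dichotomy exactly when the cocycle or its adjoint has a \Mane\
sequence. The only outside result used is the Hahn--Banach theorem.
The base may be any topological space, and the \Mane\ sequence of the
adjoint can be replaced by a single summable orbit.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mather \cite{Mather} and \Mane\ \cite{Mane},
hyperbolicity of a linear cocycle has been studied through the
spectrum of an associated operator and through its bounded orbits (see
\cite{CL} for the history). For cocycles on Banach spaces over a
noncompact base, a complete criterion of the second kind was found by
Shvydkoy \cite{Shv}, in connection with the essential spectrum of the
Euler equation \cite{ShvAdv}. His proof rests on the spectral theory
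of evolution semigroups and on estimates for vector measures. The aim
of this note is to prove the same criterion directly from the
definitions, with neither of these tools.

\section{Statements of the results}\label{S:state}

Throughout, $\f=\{\f_t\}_{t\in\R}$ is a continuous flow on a
topological space $\Theta$, and $X$ is a real or complex Banach space.
We fix a strongly continuous exponentially bounded cocycle $\bFi$ over
$\f$. Thus $\bFi_t(\theta)$, $t\geq0$, $\theta\in\Theta$, are bounded
operators on $X$, the map $(t,\theta)\mapsto\bFi_t(\theta)x$ is
continuous for each $x\in X$,
$$
\bFi_0(\theta)=\bI,\qquad
\bFi_{t+s}(\theta)=\bFi_t(\f_s\theta)\bFi_s(\theta),
$$
and there is $K\geq1$ with $\|\bFi_t(\theta)\|\leq K$ for all
$0\leq t\leq1$ and $\theta\in\Theta$. Its \emph{adjoint} is the
cocycle on $X^*$ over the reversed flow given by
$$
\bPsi_t(\theta)=\bFi_t(\f_{-t}\theta)^*.
$$

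As in \cite{ChowL,Shv}, an \emph{exponential dichotomy} for $\bFi$
consists of a strongly continuous family of bounded projectors
$\bP(\theta)$ and constants $\e,M>0$ such that, for all $t\geq0$ and
$\theta\in\Theta$,
\begin{itemize}
\item[(D1)] $\bFi_t(\theta)\bP(\theta)=\bP(\f_t\theta)\bFi_t(\theta)$;
\item[(D2)] $\|\bFi_t(\theta)x\|\leq Me^{-\e t}\|x\|$ for
$x\in\im\bP(\theta)$;
\item[(D3)] $\bFi_t(\theta)$ maps $\Ker\bP(\theta)$ bijectively onto
$\Ker\bP(\f_t\theta)$, and $\|x\|\leq Me^{-\e t}\|\bFi_t(\theta)x\|$
for $x\in\Ker\bP(\theta)$.
\end{itemize}
We comment on norm continuity of $\bP$ at the end of the note. The
obstruction to dichotomy is described by the following notion, taken
from \cite{LS,Shv}.

\begin{definition}\label{D:mane}
Pairs $(\theta_n,x_n)\in\Theta\times X$, $n\geq1$, form a
\emph{\Mane\ sequence} for $\bFi$ if, with $c,C>0$ independent of $n$,
$$
\|\bFi_n(\theta_n)x_n\|>c
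\quad\text{and}\quad
\max_{0\leq j\leq2n}\|\bFi_j(\theta_n)x_n\|<C.
$$
\Mane\ sequences for $\bPsi$ are defined in the same way, with
$x_n\in X^*$.
\end{definition}

The case $j=0$ says that $\{x_n\}$ is bounded. We take $j$ to be an
integer; allowing real $j$ would only replace $C$ by $KC$.

\begin{theorem}[Shvydkoy {\cite[Theorem 2.3]{Shv}}]\label{T:char}
The following are equivalent:
\begin{itemize}
\item[(i)] $\bFi$ has no exponential dichotomy;
\item[(ii)] at least one of $\bFi$ and $\bPsi$ has a \Mane\ sequence.
\end{itemize}
\end{theorem}

In \cite{Shv} the space $\Theta$ is locally compact, Hausdorff and
$\sigma$-compact. Both implications there go through the Dichotomy
Theorem of Mather \cite{Mather}, Rau \cite{Rau}, and Latushkin and
Schnaubelt \cite{LS}, which equates dichotomy with hyperbolicity of
the evolution semigroup on $C_0(\Theta;X)$. The hard case is that of
residual spectrum. It yields an $X^*$-valued eigenmeasure on $\Theta$,
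from which a \Mane\ sequence is extracted by means of fine partitions
and semivariation estimates.

We apply duality over a single orbit instead, in the space
$c_0(\Z;X)$. An invariant functional on this space \emph{is} a bounded
orbit of $\bPsi$, so nothing has to be extracted. The two halves of
(ii) then concern one difference operator. It is bounded below if
$\bFi$ has no \Mane\ sequence, and it has dense range if $\bPsi$ has
none. Its inverse gives the projector by an explicit formula, so the
Dichotomy Theorem is not needed either.

The ingredients have a long history, although all that we use is
proved below. Weighted shifts on $c_0(\Z;X)$ were used to characterize
dichotomy of cocycles in \cite{LS}, by Banach algebra methods; apart
from \cite{Shv}, this is the closest earlier work. Recovering the
projector from an inhomogeneous difference equation is Perron's
method, in the form given by Henry \cite[Section 7.6]{Henry}, and the
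description of a cokernel by bounded adjoint solutions is familiar
from Palmer \cite{Palmer84}. Inequality \eqref{half} below is known as
uniform noncriticality. Its iteration, as in Lemma~\ref{L:direct}(a),
and its derivation from a dichotomy are classical; see Coppel
\cite{Coppel} and Palmer \cite{Palmer06}. Dragi\v{c}evi\'{c}
\cite{Drag} has recently shown that it characterizes dichotomy of
noninvertible evolution families of bounded growth on a half-line,
provided the stable spaces have constant finite codimension. Finally,
Lemma~\ref{L:direct}(b) is a quantitative form of the approximate
eigenvector argument behind \Mane's lemma, as used in \cite{LS,Shv}.
What this note contributes is the short route through these ideas to
Theorem~\ref{T:char}, and the refinement in Corollary~\ref{C:orbit}.

\section{Characterization of exponential dichotomy}\label{S:char}

We prove two lemmas, one for each cocycle, and then the theorem.

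A \emph{trajectory over $\theta$} on an interval $J\subset\R$ is a
function $u:J\to X$ such that $u(t)=\bFi_{t-s}(\f_s\theta)u(s)$ for
all $s\leq t$ in $J$. Let $Z=c_0(\Z;X)$ be the Banach space of
sequences $g=(g_k)_{k\in\Z}$ in $X$ that tend to zero as
$|k|\to\infty$, with the supremum norm. We write $\delta_kx$ for the
sequence with $x$ in position $k$ and zeros elsewhere. Put
$\bA_k(\theta)=\bFi_1(\f_k\theta)$, and define operators on $Z$ by
$$
(\bT_\theta g)_{k+1}=\bA_k(\theta)g_k,\qquad
\bL_\theta=\bI-\bT_\theta.
$$
Then $\|\bT_\theta\|\leq K$, and
\begin{equation}\label{power}
(\bT_\theta^jg)_{k+j}=\bFi_j(\f_k\theta)g_k,\qquad j\geq0,\ k\in\Z.
\end{equation}

\begin{lemma}\label{L:direct}
Suppose $\bFi$ has no \Mane\ sequence. Then there are $\e,B>0$ such
that for every $\theta\in\Theta$:
\begin{itemize}
\item[(a)] a trajectory $u$ over $\theta$ that is bounded by $R$ on
$[t-r,t+r]$ satisfies $\|u(t)\|\leq2e^{-\e r}R$;
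\item[(b)] $\|g\|\leq B\|\bL_\theta g\|$ for all $g\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
There is an integer $N\geq1$ such that
\begin{equation}\label{half}
\|\bFi_N(\theta)x\|\leq\frac12\max_{0\leq j\leq2N}\|\bFi_j(\theta)x\|
\qquad\text{for all }\theta\in\Theta,\ x\in X.
\end{equation}
Otherwise, for each $n$ take a pair $(\theta_n,x_n)$ violating
\eqref{half} with $N=n$, and scale $x_n$ so that the maximum equals
$1$. These pairs form a \Mane\ sequence with $c=1/2$ and $C=2$.

(a) Applied to the pair $(\f_{s-N}\theta,u(s-N))$, inequality
\eqref{half} gives
$\|u(s)\|\leq\frac12\max_{|j|\leq N}\|u(s+j)\|$ whenever $u$ is
defined on $[s-N,s+N]$. So a bound for $u$ on an interval is halved
each time we remove length $N$ from both ends. Hence
$\|u(t)\|\leq2^{-\lfloor r/N\rfloor}R$, and we take $\e=(\log2)/N$.

(b) We drop the subscript $\theta$. By \eqref{power} and \eqref{half},
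$$
\|\bT^Ng\|\leq\frac12\max_{0\leq j\leq2N}\|\bT^jg\|.
$$
For $0\leq j\leq2N$, the vector $g-\bT^jg=\sum_{0\leq i<j}\bT^i\bL g$
has norm at most $b\|\bL g\|$, where $b=2NK^{2N}$. Therefore
$$
\|g\|-b\|\bL g\|\leq\frac12\bigl(\|g\|+b\|\bL g\|\bigr),
$$
which is (b) with $B=3b$.
\end{proof}

\begin{lemma}\label{L:adjoint}
Suppose $\bPsi$ has no \Mane\ sequence. Then $\bL_\theta$ has dense
range for every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
If the range is not dense, the Hahn--Banach theorem gives a nonzero
$\ell\in Z^*$ with $\ell\circ\bT_\theta=\ell$. Define $\xi_k\in X^*$
by $\xi_k(x)=\ell(\delta_kx)$. Then $\|\xi_k\|\leq\|\ell\|$, and some
$\xi_m$ is nonzero because finitely supported sequences are dense in
$Z$. By \eqref{power},
$\bT_\theta^j\delta_{k-j}x=\delta_k\bFi_j(\f_{k-j}\theta)x$. Applying
$\ell$, we get
\begin{equation}\label{orbit}
\bPsi_j(\f_k\theta)\xi_k=\xi_{k-j},\qquad j\geq0,\ k\in\Z.
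\end{equation}
Thus $(\f_{m+n}\theta,\xi_{m+n})$, $n\geq1$, is a \Mane\ sequence for
$\bPsi$, with $c=\|\xi_m\|/2$ and $C=2\|\ell\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
(ii)$\Rightarrow$(i). We assume that $\bFi$ has exponential dichotomy
and rule out both kinds of \Mane\ sequences. Put $\bQ=\bI-\bP$, and
fix an integer $m\geq1$ with $Me^{-\e m}\leq1/2$. At any point
$\theta$, (D3) and (D2) give
$$
2\|\bQ x\|\leq\|\bFi_m\bQ x\|\leq K^m\|x\|+\|\bP x\|
\leq(K^m+1)\|x\|+\|\bQ x\|.
$$
So all $\bP(\theta)$ and $\bQ(\theta)$ have norm at most $D=K^m+2$.

Given $\theta$ and $n$, let $\bF=\bFi_n(\theta)$ and
$\bG=\bFi_n(\f_n\theta)$, and let $\bP_i,\bQ_i$ be the projectors at
$\f_{in}\theta$, $i=0,1,2$. By (D1), with the inverses provided by
(D3),
$$
\bF=\bF\bP_0+(\bG^{-1}\bQ_2)\bG\bF,\qquad
\bG=\bG\bP_1+\bG\bF(\bF^{-1}\bQ_1).
$$
Each of $\bF\bP_0$, $\bG\bP_1$, $\bG^{-1}\bQ_2$, $\bF^{-1}\bQ_1$ has
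norm at most $DMe^{-\e n}$. The first identity and the adjoint of the
second therefore give, with $\omega=\f_{2n}\theta$,
\begin{align*}
\|\bFi_n(\theta)x\|&\leq DMe^{-\e n}
 \bigl(\|x\|+\|\bFi_{2n}(\theta)x\|\bigr),&&x\in X,\\
\|\bPsi_n(\omega)\xi\|&\leq DMe^{-\e n}
 \bigl(\|\xi\|+\|\bPsi_{2n}(\omega)\xi\|\bigr),&&\xi\in X^*.
\end{align*}
Here $\theta$, and hence $\omega$, is arbitrary. A \Mane\ sequence for
either cocycle would force $c\leq2CDMe^{-\e n}$ for all $n$, which is
impossible.

\medskip
(i)$\Rightarrow$(ii). We assume that neither cocycle has a \Mane\
sequence and construct a dichotomy. By the two lemmas, $\bL_\theta$ is
bounded below and has dense range. So it is invertible, and
$\|\bL_\theta^{-1}\|\leq B$ for all $\theta$. We will show that
$$
\bP(\theta)x=(\bL_\theta^{-1}\delta_0x)_0
$$
is the required projector, with $M=2KB$ and $\e$ as in
Lemma~\ref{L:direct}.

\smallskip
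\emph{The splitting.} Let $S(\theta)$ and $U(\theta)$ be the linear
spaces of values $u(0)$ of bounded trajectories over $\theta$ on
$[0,\infty)$ and on $(-\infty,0]$, respectively. Trajectories can be
continued forward, and $u\mapsto u(t+\cdot)$ is a bijection from the
trajectories over $\theta$ to those over $\f_t\theta$. Hence, for
$t\geq0$,
\begin{equation}\label{inv}
\bFi_t(\theta)S(\theta)\subset S(\f_t\theta),\qquad
\bFi_t(\theta)U(\theta)=U(\f_t\theta).
\end{equation}
Letting $r\to\infty$ in Lemma~\ref{L:direct}(a) shows that a bounded
trajectory on $\R$ vanishes. So $S(\theta)\cap U(\theta)=\{0\}$.

Given $x\in X$, let $g=\bL_\theta^{-1}\delta_0x$. Then
$\|g\|\leq B\|x\|$ and
$$
g_{k+1}=\bA_k(\theta)g_k\quad(k\neq-1),\qquad
g_0-x=\bA_{-1}(\theta)g_{-1}.
$$
Thus $(g_0,g_1,\dots)$ and $(\dots,-g_{-2},-g_{-1},x-g_0)$ are the
values at integer times of trajectories $u^+$ on $[0,\infty)$ and
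$u^-$ on $(-\infty,0]$, both bounded by $KB\|x\|$. Since
$x=u^+(0)+u^-(0)$ and $u^+(0)=\bP(\theta)x$, we conclude that
$X=S(\theta)\oplus U(\theta)$ and that $\bP(\theta)$ is the projector
onto $S(\theta)$ along $U(\theta)$. Now (D1) follows from \eqref{inv}.

\smallskip
\emph{The estimates.} Lemma~\ref{L:direct}(a) with $r=t$ gives
\begin{equation}\label{decay}
\|u^\pm(\pm t)\|\leq Me^{-\e t}\|x\|,\qquad t\geq0.
\end{equation}
If $x\in S(\theta)$, then $u^+(t)=\bFi_t(\theta)x$, and we obtain
(D2). The map $\bFi_t(\theta):U(\theta)\to U(\f_t\theta)$ is onto by
\eqref{inv}, and it is one-to-one because
$\Ker\bFi_t(\theta)\subset S(\theta)$. For $y\in U(\f_t\theta)$, the
trajectory $u^-$ built from the pair $(\f_t\theta,y)$ has $u^-(0)=y$.
So $u^-(-t)$ is the preimage of $y$ in $U(\theta)$, and by
\eqref{decay} its norm is at most $Me^{-\e t}\|y\|$. This proves (D3).

\smallskip
\emph{Continuity.} With $\theta$, $x$ and $g$ as above, we have
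$\bL_\omega^{-1}\delta_0x-g=\bL_\omega^{-1}(\bT_\omega-\bT_\theta)g$
for every $\omega\in\Theta$. Hence
\begin{equation}\label{cont}
\|\bP(\omega)x-\bP(\theta)x\|\leq
B\sup_{k\in\Z}\|(\bA_k(\omega)-\bA_k(\theta))g_k\|.
\end{equation}
The $k$-th term tends to zero as $\omega\to\theta$. It is also at most
$2K\|g_k\|$, which is small for large $|k|$ independently of $\omega$.
So the supremum tends to zero, and $\bP$ is strongly continuous.
\end{proof}

The proof gives more than a \Mane\ sequence on the adjoint side.

\begin{corollary}\label{C:orbit}
If $\bFi$ has neither exponential dichotomy nor a \Mane\ sequence,
then there are $\theta\in\Theta$ and $\xi_k\in X^*$, $k\in\Z$,
satisfying \eqref{orbit} and $0<\sum_k\|\xi_k\|<\infty$.
\end{corollary}

\begin{proof}
In constructing the dichotomy we used the assumption on $\bPsi$ only
to know that every $\bL_\theta$ has dense range. So some $\bL_\theta$
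does not, and the proof of Lemma~\ref{L:adjoint} provides $\ell$ and
$\xi_k$. Testing $\ell$ on finitely supported sequences of unit
vectors gives $\sum_k\|\xi_k\|\leq\|\ell\|$.
\end{proof}

Finally, we return to the continuity of the projector. If
$\theta\mapsto\bFi_1(\theta)$ is norm continuous, then so is $\bP$.
This follows from \eqref{cont}, since
$\|g_k\|\leq Me^{-\e|k|}\|x\|$ by \eqref{decay}. For general cocycles
Theorem~\ref{T:char} has to be read with strong continuity. Indeed,
take the trivial flow on $\Theta=\{0\}\cup\{1/n:n\geq1\}$ and
$X=\ell^2$. Let $\bP(1/n)$ be the projector onto the $n$-th
coordinate, and let $\bP(0)=0$. The cocycle
$e^{-t}\bP+e^t(\bI-\bP)$ is strongly continuous, and its only
dichotomy projector is $\bP$, which is strongly continuous but not
norm continuous.

\begin{thebibliography}{99}

\bibitem{CL}
C.~Chicone and Y.~Latushkin, \emph{Evolution semigroups in dynamical
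systems and differential equations}, Math. Surveys Monogr. 70, Amer.
Math. Soc., Providence, RI, 1999.

\bibitem{ChowL}
S.-N.~Chow and H.~Leiva, \emph{Two definitions of exponential
dichotomy for skew-product semiflow in Banach spaces}, Proc. Amer.
Math. Soc. \textbf{124} (1996), 1071--1081.

\bibitem{Coppel}
W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in
Math. 629, Springer, Berlin, 1978.

\bibitem{Drag}
D.~Dragi\v{c}evi\'{c}, \emph{$h$-dichotomies via uniform
noncriticality and expansiveness for noninvertible evolution
families}, arXiv:2611.08451.

\bibitem{Henry}
D.~Henry, \emph{Geometric theory of semilinear parabolic equations},
Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{LS}
Y.~Latushkin and R.~Schnaubelt, \emph{Evolution semigroups,
translation algebras, and exponential dichotomy of cocycles},
J. Differential Equations \textbf{159} (1999), 321--369.

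\bibitem{Mane}
R.~\Mane, \emph{Quasi-Anosov diffeomorphisms and hyperbolic
manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem{Mather}
J.~N.~Mather, \emph{Characterization of Anosov diffeomorphisms},
Indag. Math. \textbf{30} (1968), 479--483.

\bibitem{Palmer84}
K.~J.~Palmer, \emph{Exponential dichotomies and transversal homoclinic
points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{Palmer06}
K.~J.~Palmer, \emph{Exponential dichotomy and expansivity}, Ann. Mat.
Pura Appl. \textbf{185} (2006), S171--S185.

\bibitem{Rau}
R.~T.~Rau, \emph{Hyperbolic linear skew-product semiflows}, Z. Anal.
Anwendungen \textbf{15} (1996), 865--880.

\bibitem{Shv}
R.~Shvydkoy, \emph{Cocycles and Ma\~{n}e sequences with an application
to ideal fluids}, arXiv:0704.2090.

\bibitem{ShvAdv}
R.~Shvydkoy, \emph{The essential spectrum of advective equations},
arXiv:math-ph/0412019.

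\end{thebibliography}

\end{document}
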